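\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\CMV}{{\mathcal C}}
\newcommand{\mom}{\langle |X|^p \rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}


\begin{document}

\title[Quantum Intermittency in the Time Domain]{A Time-Domain Proof of Quantum Intermittency for Sparse CMV Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Damanik, Erickson, Fillman, Hinkle, and Vu determined the transport exponents of half-line CMV matrices with sparse, high barriers. We give a short, self-contained proof of their theorem that uses no spectral theory. A $2\times 2$ identity compares the time-averaged probabilities at neighboring sites. The lower bound then follows from the fact that these probabilities sum to one, and the upper bound from the free motion of the wave between barriers. The argument determines every time-averaged moment up to a constant factor at all large times.
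\end{abstract}

\maketitle

\section{Introduction}

By work of Cantero, Gr\"unbaum, Moral, and Vel\'azquez \cite{CGMV}, a coined quantum walk on the half-line can be studied through the powers of a CMV matrix. Its rate of spreading is usually estimated indirectly, either from the continuity of a spectral measure or from a Parseval formula involving the resolvent; see \cite{DFV, DFO}. Damanik, Erickson, Fillman, Hinkle, and Vu \cite{DEFHV} used both methods to compute the transport exponents of a model with sparse, high barriers. They found that the lower exponent depends on the order of the moment, a phenomenon called \emph{quantum intermittency}. The purpose of this paper is to derive their result directly from the update rule of the walk.

\bigskip

We first recall the model. Write $\Z_0 = \{0,1,2,\ldots\}$ and let $\D$ be the open unit disk. For a sequence $(\alpha_n)_{n \in \Z_0}$ in $\D$, put
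\[
\rho_n = \sqrt{1-|\alpha_n|^2},
\qquad
\Theta_n = \begin{pmatrix} \overline{\alpha_n} & \rho_n \\ \rho_n & -\alpha_n \end{pmatrix}.
\]
The associated \emph{CMV matrix} is the unitary operator $\CMV = \mathcal L \mathcal M$ on $\ell^2(\Z_0)$, where
\[
\mathcal L = \Theta_0 \oplus \Theta_2 \oplus \Theta_4 \oplus \cdots,
\qquad
\mathcal M = 1 \oplus \Theta_1 \oplus \Theta_3 \oplus \cdots,
\]
so that $\Theta_n$ acts on the sites $n$ and $n+1$. Choose $\eta \in (0,1)$ and integers $1 \le L_1 < L_2 < \cdots$ such that
\begin{equation} \label{eq:sparse}
\nu_N = \frac{\log(L_1 \cdots L_{N-1})}{\log L_N} \to 0
\quad \text{as } N \to \infty.
\end{equation}
With $\gamma = 1/\eta - 1$, we assume that
\begin{equation} \label{eq:model}
\rho_{L_j}^2 = L_j^{-\gamma} \text{ for all } j \ge 1,
\qquad
\alpha_n = 0 \text{ for } n \notin \{L_1, L_2, \ldots\}.
\end{equation}
The model of \cite{DEFHV} is the case $\alpha_{L_j} \ge 0$; the phases will play no role here. For $p, T > 0$, the time-averaged $p$th moment is
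\[
\mom(T) = (1 - e^{-2/T}) \sum_{t=0}^\infty e^{-2t/T} \sum_{n=0}^\infty (n^p+1) \left| \langle \delta_n, \CMV^t \delta_0 \rangle \right|^2,
\]
and the \emph{transport exponents} are
\[
\widetilde\beta^-(p) = \liminf_{T \to \infty} \frac{\log \mom(T)}{p \log T},
\qquad
\widetilde\beta^+(p) = \limsup_{T \to \infty} \frac{\log \mom(T)}{p \log T}.
\]

\begin{theorem}[{\cite[Theorem~1.1]{DEFHV}}] \label{t:betas}
If \eqref{eq:sparse} and \eqref{eq:model} hold, then, for every $p > 0$,
\[
\widetilde\beta^-(p) = \frac{p+1}{p+1/\eta},
\qquad
\widetilde\beta^+(p) = 1.
\]
\end{theorem}

We will read off these exponents from a more precise estimate. Throughout, $A \lesssim B$ means that $A \le C_p B$ with a constant depending only on $p$, and $A \asymp B$ means that $A \lesssim B \lesssim A$.

\begin{theorem} \label{t:moments}
Assume \eqref{eq:sparse} and \eqref{eq:model}, and let $p > 0$. For all sufficiently large $N$ and all $T \in [L_N, L_{N+1}]$,
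\begin{equation} \label{eq:moments}
\mom(T) \asymp \min\left\{ T^p, \; L_N^p + T^{p+1} L_N^{-1/\eta} \right\}.
\end{equation}
\end{theorem}

The Schr\"odinger counterpart of Theorem~\ref{t:betas} is due to Tcheremchantsev \cite{T}, after earlier bounds of Combes and Mantica \cite{CM}. His method was carried over to CMV matrices in \cite{DEFHV}, which contains the only previous proof of Theorem~\ref{t:betas} that we know of, and to sparse trees in \cite{U}. In \cite{DEFHV}, the lower bound balances an estimate in terms of return probabilities against an estimate in terms of the Carath\'eodory function, and the upper bound compares the resolvent with that of a truncated operator. None of these objects is needed below. Our main tool is a Harnack-type inequality for the time-averaged probabilities themselves (Lemma~\ref{l:harnack}). It shows that they are essentially constant between consecutive barriers, on length scales up to $T$. Their size is then controlled by the fact that they sum to one, and this is what replaces the spectral information.

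Several ingredients have clear precedents. The identity behind Lemma~\ref{l:harnack} is the passage from a scattering matrix to a transfer matrix. At fixed spectral parameter it gives the Gesztesy--Zinchenko recursion \cite{GZ}, and the time-domain picture of left- and right-moving waves is classical for layered media and transmission lines; see \cite{YL}. That bounds on transfer matrices force transport is the theme of \cite{DT, GKT, DFO}. The upper bound in \eqref{eq:moments} is essentially \cite[Theorem~4.1]{DEFHV}, which follows \cite{T}. Our proof of it applies to the wave itself a mechanism that \cite[Lemmas~4.3 and 4.4]{DEFHV} apply to the truncated resolvent. No result from these papers is used in our proofs. We do not revisit the companion results of \cite{DEFHV} on the dimension of the spectral measure.

\begin{remark}
The lower bound in \eqref{eq:moments} sharpens \cite[Theorem~3.6]{DEFHV}, which loses a factor $L_N^{o(1)}$ even at $T = L_N$. In particular, the velocity of the half-line model is positive:
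\[
\limsup_{t \to \infty} \frac{1}{t^2} \sum_{n=0}^\infty n^2 \left| \langle \delta_n, \CMV^t \delta_0 \rangle \right|^2 > 0.
\]
Otherwise, averaging in time would give $\langle |X|^2 \rangle(T) = o(T^2)$, contradicting \eqref{eq:moments} at $T = L_N$. Abdul-Rahman, Jackson, and Salah \cite[Section~2]{AJS} point out that neither their criteria nor \cite{DEFHV} decide whether this velocity vanishes.
\end{remark}

Section~\ref{sec:bg} sets up the notation and establishes the Harnack-type inequality. The lower bound is proved in Section~\ref{sec:lower}. Section~\ref{sec:upper} supplies the upper bound and concludes the proofs of both theorems.

\section{Background and Preparatory Work} \label{sec:bg}

Fix $p > 0$ and $T \ge 1$, and write $q = e^{-1/T}$. We will use the elementary bounds
\begin{equation} \label{eq:sums}
1 - q \le \frac1T,
\qquad
\sum_{s=0}^\infty (s^r + 1) q^s \lesssim T^{r+1}
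\quad \text{for } r \in \{p, p+1\}.
\end{equation}
The first two subsections apply to every CMV matrix.

\subsection{Half Steps}

It is convenient to apply the two factors of $\CMV$ one at a time. Define unit vectors $\psi_s$, $s \in \Z_0$, by
\[
\psi_0 = \delta_0,
\qquad
\psi_{s+1} =
\begin{cases}
\mathcal L \psi_s & \text{if $s$ is even,} \\
\mathcal M \psi_s & \text{if $s$ is odd.}
\end{cases}
\]
Since $\mathcal M \delta_0 = \delta_0$, we have $\psi_{2t} = \mathcal M \CMV^t \delta_0$ for $t \ge 0$ and $\psi_{2t-1} = \CMV^t \delta_0$ for $t \ge 1$. In coordinates, the update rule reads
\begin{equation} \label{eq:update}
\begin{pmatrix} \psi_{s+1}(n) \\ \psi_{s+1}(n+1) \end{pmatrix}
=
\Theta_n
\begin{pmatrix} \psi_{s}(n) \\ \psi_{s}(n+1) \end{pmatrix}
\quad \text{whenever } n \equiv s \pmod 2.
\end{equation}
Each half step couples only neighboring sites, so $\psi_s$ is supported in $[0,s]$. We will work with the probability distribution $w$ on $\Z_0$ and its moment $M$, given by
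\[
w(n) = (1-q) \sum_{s=0}^\infty q^s |\psi_s(n)|^2,
\qquad
M = \sum_{n=0}^\infty (n^p+1) w(n).
\]

\begin{lemma} \label{l:half}
We have $\mom(T) \asymp M$ and $M \lesssim T^p$.
\end{lemma}

\begin{proof}
Let $m(\phi) = \sum_n (n^p+1) |\phi(n)|^2$. Each block of $\mathcal M$ is unitary, and $n^p+1$ varies by a factor of at most $2^p$ on it. Hence $m(\mathcal M \phi) \asymp m(\phi)$. Since $e^{-1} \le q < 1$,
\begin{align*}
M
&= (1-q) \bigg( \sum_{t \ge 0} q^{2t} m(\mathcal M \CMV^t \delta_0) + \sum_{t \ge 1} q^{2t-1} m(\CMV^t \delta_0) \bigg) \\
&\asymp (1-q^2) \sum_{t \ge 0} q^{2t} m(\CMV^t \delta_0)
= \mom(T).
\end{align*}
The second claim follows from $m(\psi_s) \le s^p+1$ and \eqref{eq:sums}.
\end{proof}

\subsection{A Harnack-Type Inequality}

Put
\[
\kappa_n = \frac{1+|\alpha_n|}{1-|\alpha_n|} = \frac{(1+|\alpha_n|)^2}{\rho_n^2} \ge 1.
\]

\begin{lemma} \label{l:harnack}
For integers $0 \le a \le b$, each of the numbers $w(a)$ and $w(b)$ is at most
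\[
e^{(b-a)/T} \prod_{a \le n < b} \kappa_n
\]
times the other.
\end{lemma}

\begin{proof}
It suffices to treat $a = n$ and $b = n+1$. Let $s \ge 0$ have the same parity as $n$, and set
\[
x = \psi_s(n), \quad x' = \psi_{s+1}(n), \quad y = \psi_s(n+1), \quad y' = \psi_{s+1}(n+1).
\]
By \eqref{eq:update}, $x' = \overline{\alpha_n} x + \rho_n y$ and $y' = \rho_n x - \alpha_n y$. Solving for $x$ and $x'$ gives
\[
\begin{pmatrix} x \\ x' \end{pmatrix}
=
\frac{1}{\rho_n}
\begin{pmatrix} 1 & \alpha_n \\ \overline{\alpha_n} & 1 \end{pmatrix}
\begin{pmatrix} y' \\ y \end{pmatrix}.
\]
This linear map is Hermitian, with eigenvalues $(1 \pm |\alpha_n|)/\rho_n = \kappa_n^{\pm 1/2}$. So each of $|x|^2 + |x'|^2$ and $|y|^2 + |y'|^2$ is at most $\kappa_n$ times the other, and hence each of
\[
|x|^2 + q|x'|^2
\quad \text{and} \quad
|y|^2 + q|y'|^2
\]
is at most $\kappa_n/q$ times the other. Multiply by $(1-q)q^s$ and sum over all $s \ge 0$ of the same parity as $n$. The two sums are exactly $w(n)$ and $w(n+1)$. Indeed, the pairs $\{s,s+1\}$ cover every time once, except that time $0$ is missed when $n$ is odd, and in that case $\psi_0(n) = \psi_0(n+1) = 0$.
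\end{proof}

\subsection{Consequences of Sparseness}

From now on, assume \eqref{eq:sparse} and \eqref{eq:model}, and abbreviate
\[
L = L_N,
\qquad
K = \prod_{0 \le n < L} \kappa_n.
\]
We have $\kappa_n = 1$ away from the barriers, and $\kappa_{L_j} \le 4 L_j^\gamma$. Since $4 \le L_j^2$ for $j \ge 2$, it follows that $K \le 4 L^{(\gamma+2)\nu_N}$. Also, $L_{N-1} \le L^{\nu_N}$ and $L \le L_{N+1}^{\nu_{N+1}}$. Thus, for all sufficiently large $N$,
\begin{equation} \label{eq:large}
K (L_{N-1} + 1) \le L/2
\quad \text{and} \quad
2L \le L^{1/\eta} \le L_{N+1}.
\end{equation}
This is our only use of \eqref{eq:sparse}. In the remaining lemmas and propositions, \emph{we assume that \eqref{eq:large} holds and that $L \le T \le L_{N+1}$}, and we write
\[
\Phi = L^p + T^{p+1} L^{-1/\eta}.
\]

\begin{lemma} \label{l:inside}
We have $w(n) \asymp w(L)$ for $L/2 < n \le L$, and
\[
\sum_{n \le L} w(n) \asymp L w(L).
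\]
In particular, $w(L) \lesssim 1/L$.
\end{lemma}

\begin{proof}
Since $L \le T$, Lemma~\ref{l:harnack} gives $w(n) \asymp w(L)$ for $L_{N-1} < n \le L$, and $w(n) \le eKw(L)$ for $0 \le n \le L_{N-1}$. By \eqref{eq:large}, the first range contains $(L/2, L]$, and the second contributes at most $eLw(L)/2$ to the sum. The last claim holds because the sum is at most one.
\end{proof}

\section{Lower Bounds} \label{sec:lower}

We divide the half-line into three regions and bound the probability of each in terms of $M$.

\begin{prop} \label{p:lower}
We have $M \gtrsim \min\{T^p, \Phi\}$.
\end{prop}

\begin{proof}
Let $R = \min\{ \lfloor 2T \rfloor, L_{N+1} \}$. Then $T \le R \le 2T$, and $R \ge 2L$ by \eqref{eq:large}. The only barrier in $[L,R)$ is the one at $L$, so Lemma~\ref{l:harnack} yields
\begin{equation} \label{eq:outside}
w(n) \asymp w(R) \text{ for } L < n \le R,
\qquad
w(R) \gtrsim L^{-\gamma} w(L).
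\end{equation}
Restrict the sum defining $M$ first to $(L/2, L]$ and then to $(R/2, R]$. By Lemma~\ref{l:inside} and \eqref{eq:outside}, we get
\[
M \gtrsim L^{p+1} w(L)
\quad \text{and} \quad
M \gtrsim T^{p+1} w(R) \gtrsim T^{p+1} L^{-\gamma} w(L).
\]
Since $\gamma + 1 = 1/\eta$, these bounds give $L w(L) \lesssim M/\Phi$ and $T w(R) \lesssim M/T^p$. Therefore, using Markov's inequality for the sites beyond $R$,
\begin{align*}
1
&= \sum_{n \le L} w(n) + \sum_{L < n \le R} w(n) + \sum_{n > R} w(n) \\
&\lesssim L w(L) + T w(R) + \frac{M}{T^p}
\lesssim \frac{M}{\Phi} + \frac{M}{T^p},
\end{align*}
which proves the claim.
\end{proof}

\section{Upper Bounds} \label{sec:upper}

Until it meets the next barrier, the part of the wave that has crossed the barrier at $L$ moves one site to the right at each half step. To state this, set $\psi_s = 0$ for $s < 0$.

\begin{lemma} \label{l:free}
For $0 \le s \le L_{N+1}$ and $n > L$,
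\[
\psi_s(n) =
\begin{cases}
\rho_L \, \psi_{s-(n-L)}(L) & \text{if } n \equiv s \pmod 2, \\
0 & \text{otherwise.}
\end{cases}
\]
\end{lemma}

\begin{proof}
Both sides vanish for $s = 0$. Suppose that the formula holds at a time $s < L_{N+1}$. The pairs $\{n,n+1\}$ with $n \ge L$ and $n \equiv s \pmod 2$ cover all sites beyond $L$. For each such pair, $\psi_s(n+1) = 0$ by hypothesis, so \eqref{eq:update} becomes
\[
\psi_{s+1}(n) = \overline{\alpha_n} \, \psi_s(n),
\qquad
\psi_{s+1}(n+1) = \rho_n \psi_s(n).
\]
If $n = L$, the second equation is the required formula at the site $L+1$. If $n > L$, then either $\alpha_n = 0$, or $n \ge L_{N+1} > s$ and so $\psi_s(n) = 0$. In both cases $\psi_{s+1}(n) = 0$ and $\psi_{s+1}(n+1) = \psi_s(n)$, which gives the formula at time $s+1$ at both sites.
\end{proof}

\begin{prop} \label{p:upper}
We have $M \lesssim \Phi$.
\end{prop}

\begin{proof}
For $n > L$, Lemma~\ref{l:free} and a shift of the summation index give
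\[
(1-q) \sum_{0 \le s \le L_{N+1}} q^s |\psi_s(n)|^2 \le \rho_L^2 \, q^{n-L} w(L).
\]
The sites $n \le L$ contribute at most $L^p+1$ to $M$, and for $s > L_{N+1}$ we use only that $\psi_s$ is a unit vector supported in $[0,s]$. Thus
\[
M \le L^p + 1 + \rho_L^2 \, w(L) \sum_{n > L} (n^p+1) q^{n-L} + (1-q) \sum_{s > L_{N+1}} (s^p+1) q^s.
\]
Here $q^{-L} \le e$, and $\rho_L^2 \, w(L) \lesssim L^{-\gamma-1} = L^{-1/\eta}$ by Lemma~\ref{l:inside}. In the last sum $s > L^{1/\eta}$ by \eqref{eq:large}, so $s^p + 1 \le 2 s^{p+1} L^{-1/\eta}$. By \eqref{eq:sums}, each of the last two terms is therefore $\lesssim T^{p+1} L^{-1/\eta}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:moments}]
Lemma~\ref{l:half} and Propositions~\ref{p:lower} and \ref{p:upper} show that $\mom(T) \asymp M \asymp \min\{T^p, \Phi\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:betas}]
Let $\beta = (p+1)/(p+1/\eta)$, so that $\eta < \beta < 1$ and $p + 1 - \beta/\eta = \beta p$. Given a large $T$, choose $N$ with $L_N \le T \le L_{N+1}$. If $L_N \ge T^\beta$, then $L_N^p \ge T^{\beta p}$. If $L_N \le T^\beta$, then $T^{p+1} L_N^{-1/\eta} \ge T^{\beta p}$. Hence \eqref{eq:moments} gives
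\[
T^{\beta p} \lesssim \mom(T) \lesssim T^p
\quad \text{for all large } T.
\]
The right-hand side of \eqref{eq:moments} equals $T^p$ at $T = L_N$, so $\widetilde\beta^+(p) = 1$. It is at most $2T^{\beta p}$ at $T = L_N^{1/\beta}$, which lies in $[L_N, L_{N+1}]$ by \eqref{eq:large}, so $\widetilde\beta^-(p) = \beta$.
\end{proof}

\end{document}
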